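\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Fundamental Solutions to $\Box_b$ on Quadrics with Minimal Singularities}
\author{Claude}
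\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a fundamental solution to the Kohn Laplacian has to be
singular, for every quadric submanifold of $\C^n\times\C^m$ and every form level.
The answer is given by the subgroups that are generated by the null spaces of
certain directional Levi forms. Starting from Mehler's formula, we construct a
(relative) fundamental solution whose wave front set is contained in that of every
other one. The complex Green operator has this minimal wave front set on almost
every quadric. It has a larger one on one of the canonical quadrics of codimension
two in $\C^4$, and there we compute the term that corrects it.
\end{abstract}

\maketitle

\section{Introduction}

On the Heisenberg group, the Folland--Stein fundamental solution to the Kohn
Laplacian $\Box_b$ \cite{FS74} is singular at one point. On a quadric with a
degenerate directional Levi form, a fundamental solution can be singular on a much
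larger set. In this article we find, for all quadrics and all form levels, 1) the
singularities that all fundamental solutions share, and 2) a formula for one that
has no others. Nothing is assumed about the rank of the Levi form or about how the
rank changes with the direction.

A Fourier transform in the totally real variables turns $\Box_b$ into a family of
Hermite operators. The usual inverse is the time integral of Mehler's kernel, and
it depends badly on eigenvalues near zero. We replace the part of the integral that
is responsible by a power series. The result obeys symbol estimates that are
uniform across changes of rank, and these locate its singularities. To show that
none of them can be removed, we reduce $\Box_b$ along a ray of frequencies to the
Kohn Laplacian of a smaller quadric and propagate regularity with a Carleman
estimate.

Peloso and Ricci \cite{PR03} characterized solvability and hypoellipticity of
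$\Box_b$ on quadrics. Boggess and Raich \cite{BR13} computed fundamental solutions
for certain hypersurfaces and for quadrics of codimension two in $\C^4$. They later
used their heat kernel \cite{BR11} to write an integral formula for the complex
Green operator of a general quadric \cite{BR22}. Its singularities are understood
in special cases. Nagel, Ricci and Stein \cite{NRS01} treat simultaneously diagonal
Levi forms. If no directional Levi form is degenerate, the kernel is smooth off the
origin \cite{BR23a}. Singularities away from the origin were found and estimated
for one quadric in $\C^4$ in \cite{BR21}, and for nondegenerate quadrics with null
variables added in \cite{BR23b}. To our knowledge, it has not been decided in
general where such singularities lie or which of them can be avoided.

Our model is the theory of operators with constant coefficients, where the
singularities of fundamental solutions are studied through localizations at
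infinity; see \cite{ABG70} and \cite[Section 10.2]{Ho83}. We also borrow frequency
windows of logarithmic size from \cite[Section 11.3]{Ho83}, the reduction to a
ground state from Grushin \cite{Gru71}, and the use of Gaussian smoothing in unique
continuation from Tataru \cite{Ta95}. Propagation of singularities on nilpotent
groups was studied by Grigis \cite{Gri80}. Proposition~\ref{propagate} below is in
that tradition, but it concerns a notion of regularity that is weaker than
microlocal smoothness.

\section{Statement of Results}

\subsection{General Quadrics.}
Let $n,m\geq1$, let $\phi:\C^n\times\C^n\to\C^m$ be a Hermitian form, linear in the
first variable, and let
\[
M=\{(z,w)\in\C^n\times\C^m;\ \Imm w=\phi(z,z)\}.
\]
With $t=\Rre w$, we identify $M$ with the group $G=\C^n\times\R^m$ whose product is
$(z,t)(z',t')=(z+z',t+t'+2\Imm\phi(z,z'))$. For $\lambda\in\R^m$, define the
Hermitian matrix $A_\lambda$ by $\lambda\cdot\phi(z,z')=\la A_\lambda z,z'\ra$, and
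let $n_\pm(\lambda)$ count its positive and negative eigenvalues. For
$0\leq q\leq n$, set
\begin{gather*}
\Sigma_q=\{\lambda\neq0;\ n_-(\lambda)\leq q,\ n_+(\lambda)\leq n-q\},\\
K_\lambda=\Ker A_\lambda,\qquad
H_\lambda=K_\lambda\times\operatorname{span}_\R\{\phi(v,v);\ v\in K_\lambda\}.
\end{gather*}
Thus $H_\lambda$ is the subgroup of $G$ generated by $K_\lambda$. Define
\[
\Xi_q=(T_0^*G\setminus0)\cup
\overline{\{(z,t;0,\lambda);\ \lambda\in\Sigma_q,\ (z,t)\in H_\lambda\}},
\qquad
\mathcal S_q=\{0\}\cup\overline{\bigcup_{\lambda\in\Sigma_q}H_\lambda}.
\]
The first closure is taken in $T^*G\setminus0$, and $\mathcal S_q$ is the
projection of $\Xi_q$ to $G$.

A \emph{kernel} is a matrix $F$ of distributions on $G$, acting on $(0,q)$-forms by
$Ff(x)=\int F(y^{-1}x)f(y)\,dy$. Its wave front set $\WF(F)$ is the union of those
of its entries. It is a \emph{fundamental solution} if $\Box_bF=\delta I$. Let $S$
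be the kernel of the orthogonal projection onto $\Ker\Box_b$ in $L^2$. By
\cite{PR03}, $\Box_b$ is hypoelliptic on $(0,q)$-forms if and only if
$\Sigma_q=\emptyset$. It is solvable if and only if $K_\lambda\neq0$ for all
$\lambda\in\Sigma_q$, or equivalently $S=0$.

\begin{theorem}\label{main}
Let $M$ be any quadric and let $0\leq q\leq n$.
\begin{enumerate}
\item The kernel $E$ given by \eqref{Ej} and \eqref{E} below satisfies
$\Box_bE=\delta I-S_0$, where $S_0$ is the image of $S$ under a bounded Fourier
multiplier in $t$. In particular, $E$ is a fundamental solution whenever $\Box_b$
is solvable. It maps $H^s_{\rm comp}$ continuously to $H^s_{\rm loc}$ for all
$s\in\R$, and
\[
\WF(E)=\Xi_q,\qquad \ssupp E=\mathcal S_q.
\]
\item If $F$ is any kernel such that $\Box_bF=\delta I-R$ with $\Box_bR$ smooth,
then $\WF(F)\supset\Xi_q$.
\end{enumerate}
\end{theorem}

At every form level, $\Box_bEf=f$ for all compactly supported $f$ orthogonal to
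$\Ker\Box_b$. Part (2) applies to all fundamental solutions, all parametrices, and
all relative fundamental solutions ($R=S$). It requires no growth condition.

\begin{corollary}\label{notL1}
If $\Box_b$ is solvable but not hypoelliptic on $(0,q)$-forms, then no fundamental
solution is locally integrable.
\end{corollary}

Next we turn to the kernel $N$ of the complex Green operator
$\int_0^\infty e^{-s\Box_b}(I-S)\,ds$. This is the kernel computed in
\cite{BR13,BR22}.

\begin{theorem}\label{generic}
Suppose that at each $\omega\in\Sigma_q$, either
\begin{itemize}
\item[(i)] every Hermitian form on $K_\omega$ is the restriction of
$\eta\cdot\phi$ for some $\eta\in\R^m$, or
\item[(ii)] $\dim K_\lambda$ is constant, and at least $2$, for $\lambda$ near
$\omega$.
\end{itemize}
Then $N$ is a well defined distribution and $\WF(N)=\Xi_q$.
\end{theorem}

Condition (i) says that $\lambda\mapsto A_\lambda$ is transversal at $\omega$ to
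the manifold of Hermitian matrices with the same rank as $A_\omega$. By the
transversality theorem, almost every $\phi$ satisfies it at all $\omega\neq0$.

\subsection{Examples.}
For a hypersurface, $\mathcal S_q=K_1\times\{0\}$ whenever
$\Sigma_q\neq\emptyset$. For $\Imm w=|z_1|^2+|z_2|^2$ in $\C^3\times\C$, the set
$\mathcal S_1$ is the $z_3$-axis. Here $E$ also covers the forms spanned by
$d\bar z_3$, which are left out of \cite[Theorem 2]{BR13} and for which the
integral defining $N$ diverges. For $n=3$ and
$\phi(z,z)=(2\Rre z_1\bar z_3,2\Rre z_2\bar z_3)$, the null space turns with
$\lambda$, and $\mathcal S_1$ is the cone $\{z_3=0,\ t=0,\ \Imm z_1\bar z_2=0\}$.

The hypothesis of Theorem~\ref{generic} cannot be dropped. Let $M_3\subset\C^4$ be
the quadric of \cite[Theorem 3]{BR13} with
$\phi(z,z)=(2|z_1|^2,2\Rre z_1\bar z_2)$. The eigenvalues of $A_\lambda$ are
$\mu_\pm=\lambda_1\pm|\lambda|$.

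\begin{theorem}\label{M3}
Let $M=M_3$ and $q=0$. Then $\ssupp N=\{z_1=0,\ t_1=0\}$, and $N$ does not map
$L^2_{\rm comp}$ continuously to $L^2_{\rm loc}$. There is
$\chi\in C_c^\infty(\R)$, equal to $1$ near $0$, such that the CR distribution
\[
D(z,t)=\frac1{2\pi^4}\int_{\R^2}\chi(\mu_-)\,\mu_+\log(1-e^{2\mu_-})\,
e^{i\lambda\cdot(t+i\phi(z,z))}\,d\lambda
\]
differs from $E-N$ by a smooth function. Thus $N+D$ is a fundamental solution whose
singular support is the complex line $\mathcal S_0=\{z_1=0,\ t=0\}$.
\end{theorem}

That $N$ has singularities off the origin on $M_3$ is due to \cite{BR21}. The
remark after \cite[Theorem 3]{BR13} states that the kernel for $M_3$ is locally
integrable; by Corollary~\ref{notL1}, no fundamental solution on $M_3$ is. For
quadrics outside Theorems~\ref{generic} and~\ref{M3}, we do not determine how far
$\WF(N)$ exceeds $\Xi_q$.

Section~\ref{prelim} collects the facts about $\Box_b$ that we use. In
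Section~\ref{construct} we construct $E$ and prove that $\WF(E)\subset\Xi_q$.
Section~\ref{lower} completes the proof of Theorem~\ref{main}, and
Section~\ref{green} treats $N$.

\section{Quadric Submanifolds and $\Box_b$}\label{prelim}

\subsection{The Transformed Operator.}
We use the left invariant fields
$\bar Z_j=\partial_{\bar z_j}-i\phi(z,e_j)\cdot\partial_t$, Lebesgue measure, and
the metric in which the $d\bar z_j$ are orthonormal. (The right invariant
convention of \cite{BR13} amounts to replacing $\phi$ by $-\phi$.) We identify
$d\bar z_j$ with $e_j$, so that forms take values in $\Lambda\C^n$. On
$e^{i\lambda\cdot t}f(z)$, the field $\bar Z_j$ acts as
$\partial_{\bar z_j}+(Az)_j$ with $A=A_\lambda$. Hence $\Box_b$ acts as
\begin{equation}\label{boxA}
\Box_A=-\tfrac14\Delta+|Az|^2
+\big(\overline{Az}\cdot\partial_{\bar z}-Az\cdot\partial_z\big)+2A^\wedge-\tr A,
\end{equation}
where $A^\wedge$ is the derivation of $\Lambda\C^n$ that extends $A$. This formula
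is equivariant under unitary changes of coordinates. If $A=A'\oplus B$ on
$V^\perp\oplus V$, then $\Box_A=\Box_{A'}\otimes I+I\otimes\Box_B$ on
$\Lambda V^\perp\otimes\Lambda V$.

We denote a function $F(z;A)$ and the kernel
$(2\pi)^{-m}\int e^{i\lambda\cdot t}F(z;A_\lambda)\,d\lambda$ by the same letter.
Locally in $z$, all our functions are integrable against a negative power of
$1+|\lambda|$. For $\omega\neq0$, say that $F$ is \emph{smooth at} $(x,\omega)$ if
$(x;\zeta,\omega)\notin\WF(F)$ for all $\zeta$. This holds for every $x$ if
$F(z;A_\lambda)$ vanishes for $\lambda$ in a cone about $\omega$.

\begin{lemma}\label{char}
Suppose that $\Box_b^2F=0$ off the origin, and that $F$ is smooth at $(x,\omega)$
whenever $x\neq0$, $\omega\neq0$ and $(x;0,\omega)\notin\Xi_q$. Then
$\WF(F)\subset\Xi_q$.
\end{lemma}

\begin{proof}
A point $(z,t;\zeta,\lambda)\in\WF(F)$ with $(z,t)\neq0$ is characteristic for
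$\Box_b$, which means that $\zeta=2iA_\lambda z$. So $\lambda\neq0$, and then
$(z,t;0,\lambda)\in\Xi_q$. This forces $A_\lambda z=0$, and so $\zeta=0$.
\end{proof}

\subsection{Mehler's Formula.}
Let $T$ be Hermitian, with eigenvalues $\tau_j$ and orthonormal eigenvectors $v_j$.
Let $\mathcal P(T)$ multiply $\bigwedge_{j\in L}v_j$ by
$\prod_{j\notin L}(1+\tau_j)\prod_{j\in L}(1-\tau_j)$. In degree $q$ it equals
$\det(I+T)\Lambda^q\big((I+T)^{-1}(I-T)\big)$, so it is a polynomial in the entries
of $T$ by Jacobi's formula for the minors of an inverse. Set
\[
\G(z;C,T)=\pi^{-n}(\det C)\,e^{-\la Cz,z\ra}\,\mathcal P(T).
\]
By Mehler's formula (see \cite{BR11}), the heat kernel of $\Box_A$ with pole at $0$
and its limit as $s\to\infty$ are
\begin{equation}\label{mehler}
h_s(z;A)=\G(z;A\coth sA,\tanh sA),\qquad h_\infty(z;A)=\G(z;|A|,\sgn A).
\end{equation}
In degree $q$, the kernel $h_\infty$ is $S$. If $A$ is invertible, then
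$2^{-n}\mathcal P(\sgn A)$ is the projection onto the top exterior power of the
negative space of $A$. With $\mu_j$ the eigenvalues of $A$, define
\[
\gamma(A)=\min_{|L|=q}\Big(\sum_{j\in L}\max(\mu_j,0)
+\sum_{j\notin L}\max(-\mu_j,0)\Big).
\]
This function is continuous, semialgebraic and positively homogeneous, and
$\gamma(A_\lambda)=0$ exactly on $\Sigma_q\cup\{0\}$. In degree $q$,
\begin{equation}\label{decay}
\|\mathcal P(\tanh sA)\|\leq2^ne^{-2s\gamma(A)}.
\end{equation}

\subsection{Special Coordinates.}\label{special}
Fix $\omega\neq0$ and let $K=K_\omega$. The projections onto the positive, negative
and null spaces of $A_\omega$ continue to smooth spectral projections
$P_i(\lambda)$ of $A_\lambda$ in a cone about $\omega$. Let $U=U(\lambda)$ be the
unitary polar factor of $\sum_iP_i(\lambda)P_i(\omega)$. It is smooth and
homogeneous of degree $0$, $U(\omega)=I$, and
\[
U^*A_\lambda U=A'(\lambda)\oplus B(\lambda)\quad\text{on }K^\perp\oplus K.
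\]
The matrix $A'(\lambda)$ is invertible and has the same negative space as
$A_\omega$. Also $B(\omega)=0$, and $dB(\omega)\eta$ is the compression $B_\eta$ of
$A_\eta$ to $K$, because a commutator with $A_\omega$ compresses to zero. We write
$U^*z=y'+y''\in K^\perp\oplus K$, and we let $U$ act on $\Lambda\C^n$ as well.

\section{Calculation of $E$}\label{construct}

\subsection{The Formula.}
The next lemma supplies a substitute for $\int_1^\infty h_s\,ds$ that stays smooth
when eigenvalues vanish.

\begin{lemma}\label{series}
Let $d\geq1$. There is a unitarily equivariant, real analytic function $\Psi(z;B)$
of $z\in\C^d$ and Hermitian $B$, with values in the degree preserving endomorphisms
of $\Lambda\C^d$, such that $\Box_B\Psi=h_1(\cdot\,;B)$ and $\Psi(0;B)=0$.
\end{lemma}

\begin{proof}
Define a right inverse $\mathcal J$ of $\Delta$ on polynomials by
\[
\mathcal J(|z|^{2j}Y)=\frac{|z|^{2j+2}\,Y}{(2j+2)(2j+2l+2d)}
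\]
for $Y$ harmonic and homogeneous of degree $l$. On homogeneous polynomials of
degree $p$, with the $L^2$ norm of the unit sphere, its norm is at most $1/(p+2)$.
Let $\mathcal V=\la B^2z,z\ra+2B^\wedge-\tr B$, and let a subscript $p$ denote the
homogeneous part of degree $p$ in $z$. Define $\Psi=\sum\Psi_p$ by
\[
\Psi_0=\Psi_1=0,\qquad \Psi_{p+2}=4\mathcal J(\mathcal V\Psi-h_1)_p.
\]
Then $\|\Psi_{p+2}\|\leq\frac C{p+2}(\|\Psi_p\|+\|\Psi_{p-2}\|+\|(h_1)_p\|)$. Since
$h_1$ is entire in $(z,\bar z)$, induction gives $\|\Psi_p\|\leq C_\eps\eps^p$ for
every $\eps>0$. This is uniform for $B$ in a complex neighborhood of any compact
set of Hermitian matrices. So $\Psi$ is real analytic and equivariant, and
$(-\frac14\Delta+\mathcal V)\Psi=h_1$. Like $h_1$ and $\mathcal V$, it is invariant
under the rotations $z\mapsto e^{i\tau B}z$. The first order term of \eqref{boxA}
is a multiple of their generator, so it annihilates $\Psi$.
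\end{proof}

Choose $\kappa\in C^\infty(\R)$ with $0\leq\kappa\leq1$, $\kappa(x)=0$ for
$3/2\leq|x|\leq3$, and $\kappa(x)=1$ unless $1<|x|<4$. For $0\leq j\leq n$, set
\[
\theta_j(A)=\det\kappa(4^{-j}A)\Big/\sum_{i=0}^n\det\kappa(4^{-i}A).
\]
The denominator is at least $1$, because one of the $n+1$ intervals
$(4^i,4^{i+1})$ contains no eigenvalue of $|A|$. For $A$ near $\supp\theta_j$, let
$V$ be the sum of the eigenspaces with eigenvalues of modulus less than
$2\cdot4^j$. Write $A=A'\oplus B$ and $z=z'+z''$ on $V^\perp\oplus V$, and define
\begin{align}
E_j(z;A)&=\int_0^1h_s(z;A)\,ds
+\int_1^\infty(h_s-h_\infty)(z';A')\otimes h_s(z'';B)\,ds\notag\\
&\qquad+h_\infty(z';A')\otimes\Psi(z'';B),\label{Ej}\\
E(z;A)&=\sum_{j=0}^n\theta_j(A)E_j(z;A).\label{E}
\end{align}
On a space of dimension zero, we take $h_s=h_\infty=1$ and $\Psi=0$.

The eigenvalues of $A'$ have modulus at least $1$. By \eqref{mehler}, the $L^1$
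norm of $(h_s-h_\infty)(\cdot\,;A')$ is therefore $O(e^{-s})$, while that of any
$h_s$ is at most $2^n$. Consequently
\begin{equation}\label{L1}
\sup_A\int_{|z|\leq r}\|E(z;A)\|\,dz<\infty\quad\text{for every }r.
\end{equation}
The operator $\Box_A$ sends the first two terms of \eqref{Ej} to
$\delta I-h_1(z;A)$ and $(h_1-h_\infty)(z';A')\otimes h_1(z'';B)$. By
Lemma~\ref{series}, $\Box_AE_j=\delta I$ if $V\neq0$, and
$\Box_AE_j=\delta I-h_\infty(z;A)$ if $V=0$. Thus
\begin{equation}\label{solves}
\Box_AE=\delta I-\theta(A)h_\infty(z;A)
\end{equation}
for a smooth function $\theta$ with $0\leq\theta\leq1$.

\subsection{Symbol Estimates.}
For Hermitian $A$ and $X$, put
\[
Q=Q_A=(I+A^2)^{1/2},\qquad |X|_A=\|Q^{-1/2}XQ^{-1/2}\|,
\]
and let $\partial_X$ be the derivative in $A$ in the direction $X$. Write
$\la x\ra=(1+x^2)^{1/2}$. Let $\Sym^\nu$ be the space of $f\in C^\infty(\R)$ with
$|f^{(l)}(x)|\leq C_l\la x\ra^{\nu-l}$ for all $l$.

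\begin{lemma}\label{symbol}
Let $l\geq0$. If $f\in\Sym^0$, then $\|\partial_X^lf(A)\|\leq C|X|_A^l$. If
$f\in\Sym^1$, then $|\partial_X^lf(A)|_A\leq C|X|_A^l$. In each case, $C$ is a
continuous seminorm of $f$.
\end{lemma}

\begin{proof}
Let $f\in\Sym^\nu$ with $\nu\in\{0,1\}$. We claim that for $l\geq\nu$, the divided
difference $f[x_0,\dots,x_l]$ is bounded by $C$ divided by the product of the
$l-\nu$ largest of the numbers $\la x_i\ra$. This is clear for $l=\nu$. For
$l>\nu$, let $|x_l|$ be largest. If $|x_i-x_l|\leq\la x_l\ra/2$ for all $i$, use
the bound on $f^{(l)}$. Otherwise choose $i$ for which this fails. Write the
divided difference as the difference of the two that omit $x_i$ and $x_l$, divided
by $x_l-x_i$, and use induction.

The lemma is trivial for $l=0$. For $l\geq1$, the Daleckii--Krein formula
\cite[Chapter 3]{HP14} gives, in an eigenbasis of $A$,
\[
(\partial_X^lf(A))_{j_0j_l}=l!\sum_{j_1,\dots,j_{l-1}}
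f[\mu_{j_0},\dots,\mu_{j_l}]\,X_{j_0j_1}\cdots X_{j_{l-1}j_l}.
\]
The product of entries of $X$ is at most
$|X|_A^l(\la\mu_{j_0}\ra\la\mu_{j_l}\ra)^{-1/2}\prod_{i=0}^l\la\mu_{j_i}\ra$. By
the claim, each term is at most
$C|X|_A^l(\la\mu_{j_0}\ra\la\mu_{j_l}\ra)^{\nu/2}$.
\end{proof}

Call a smooth function $a(z;A)$ \emph{admissible} if for each $\alpha$ there are
$p$ and $c>0$ such that, in degree $q$ and locally uniformly in $z$,
\begin{align}
\|\partial_z^\alpha a\|&\leq C\|Q\|^pe^{-c\gamma(A)-c\la Qz,z\ra},\label{size}\\
\|\partial_X^l\partial_z^\alpha a\|&\leq C_l\|Q\|^p|X|_A^l
\quad\text{for all }l.\label{deriv}
\end{align}
Here $\partial_z^\alpha$ is any derivative in the real coordinates of $z$.

\begin{lemma}\label{admissible}
The functions $h_1$ and $E-\int_0^1h_s\,ds$ are admissible. For $h_1$, the
constants are uniform in $z\in\C^n$.
\end{lemma}

\begin{proof}
Let $f\in\Sym^1$ and $g\in\Sym^0$, with $f\geq\la x\ra/b$. Lemma~\ref{symbol}
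gives $|\partial_X^l\la f(A)z,z\ra|\leq C|X|_A^l\la Qz,z\ra$, and
$e^{-\la f(A)z,z\ra}$ absorbs powers of $\la Qz,z\ra$. So $\G(z;f(A),g(A))$
satisfies \eqref{deriv} on all of $\C^n$, with constants that are polynomial in $b$
and in seminorms of $f$ and $g$. Together with \eqref{decay}, this settles the case
of $h_1$.

By Lemma~\ref{symbol}, $\theta_j$ satisfies \eqref{deriv}. It remains to estimate
the last two terms of \eqref{Ej} on $\supp\theta_j$. Let $\chi$ be a cutoff equal
to $1$ for $|x|\leq\frac74 4^j$ and to $0$ for $|x|\geq\frac52 4^j$. Put
\[
f_s=x\coth sx,\quad g_s=\tanh sx,\quad
\tilde f_s=\chi f_s+(1-\chi)|x|,\quad \tilde g_s=\chi g_s+(1-\chi)\sgn x.
\]
The second integrand in \eqref{Ej} is
$\G(z;f_s(A),g_s(A))-\G(z;\tilde f_s(A),\tilde g_s(A))$. For $s\geq1$, the
seminorms of the four functions grow polynomially in $s$, those of
$f_s-\tilde f_s$ and $g_s-\tilde g_s$ are $O(e^{-s})$, and
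$f_s,\tilde f_s\geq\max(|x|,\la x\ra/(2s))$. Differentiate $\G$ along the segment
from $(\tilde f_s,\tilde g_s)$ to $(f_s,g_s)$. This gives \eqref{deriv} for the
integrand, with constants $O(e^{-s/2})$. Since $|A|\geq Q-I$, it also gives
\eqref{size} without the factor $e^{-c\gamma(A)}$.

Let $f=\chi+(1-\chi)|x|$, and let $P$ and $P_-$ be the projections onto $V$ and
onto the negative space of $A'$. By the equivariance of $\Psi$, the last term of
\eqref{Ej} is $(\det f(A))e^{-\la f(A)z,z\ra}$ times a smooth function of
$(z,P,P_-,AP)$. These three matrices are $\Sym^0$ functions of $A$ and stay in a
compact set. So the same two estimates hold for this term.

We have now proved \eqref{deriv}, and also \eqref{size} when
$\gamma(A)\leq2n4^n$. Suppose that $\gamma(A)>2n4^n$. Then no index set $L$ with
$|L|=q$ contains all the negative and none of the positive eigenvalues of $A'$. So
the terms containing $h_\infty(z';A')$ vanish in degree $q$. What remains is
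$\int_1^\infty h_s(z;A)\,ds$, and \eqref{size} follows from \eqref{decay}.
\end{proof}

\subsection{The Wave Front Set.}

\begin{prop}\label{upper}
Let $x_0\neq0$, $\omega\neq0$ and $(x_0;0,\omega)\notin\Xi_q$. Then
$\int_0^1h_s\,ds$ is smooth at $(x_0,\omega)$, and so is every admissible function.
\end{prop}

\begin{proof}
On $\R^m$, consider the norms
$\|\eta\|_\lambda=|A_\eta|_{A_\lambda}+|\eta|/(1+|\lambda|)$ and their duals
$\|\cdot\|^*_\lambda$. For $0<s\leq1$, put $\rho=|\lambda|+1/s$ and
\[
\Phi=s\gamma(A_\lambda)+s^{-1}\la Q_{sA_\lambda}z,z\ra+\|t/s\|^*_{s\lambda}.
\]
Choose a closed ball $\mathcal U\not\ni0$ about $x_0$ and a closed circular cone
$\mathcal C$ about $\omega$ such that $(x;0,\lambda)\notin\Xi_q$ for
$x\in\mathcal U$ and $\lambda\in\mathcal C\setminus0$. We work on the set where
$(z,t)\in\mathcal U$ and either $\lambda\in\mathcal C$ or $|s\lambda|\leq1$.

We claim that $\Phi\to\infty$ uniformly on this set as $\rho\to\infty$. Suppose
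that $\Phi$ is bounded along a sequence with $\rho\to\infty$. Since
$\Phi\geq c(|z|^2+|t|)/s$, the numbers $s$ are bounded below, and so
$|\lambda|\to\infty$. Pass to a subsequence along which
\[
\lambda/|\lambda|\to\omega'\in\mathcal C,\qquad
(z,t)\to(z_*,t_*)\in\mathcal U,\qquad Q_{sA_\lambda}^{-1/2}\to T.
\]
The first two terms of $\Phi$ show that $\omega'\in\Sigma_q$ and
$z_*\in K_{\omega'}$. Since
$\|A_\lambda Q_{sA_\lambda}^{-1/2}\|=O(|\lambda|^{1/2})$, the range of $T$ lies in
$K_{\omega'}$. If $\eta\cdot\phi(v,v)=0$ for all $v\in K_{\omega'}$, then
$TA_\eta T=0$. Hence $\|\eta\|_{s\lambda}\to0$, and the third term of $\Phi$ gives
$\eta\cdot t_*=0$. Therefore $(z_*,t_*)\in H_{\omega'}$, a contradiction.

By the Tarski--Seidenberg theorem, the infimum of $\Phi$ for fixed $\rho$ is a
semialgebraic function of $\rho$. As it tends to infinity, there is $\eps>0$ such
that $\Phi\geq2\rho^\eps$ for large $\rho$ \cite[Appendix A.2]{Ho83}.

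Lemma~\ref{symbol} gives $\pm\partial_XQ\leq C|X|_AQ$. So $Q_{A+X}$ is comparable
to $Q_A$ when $|X|_A$ is small, and the norms $\|\cdot\|_\lambda$ are slowly
varying. By \cite[Theorem 1.4.10]{Ho83}, there is a partition of unity $\psi_j$
with bounded overlap, subordinate to small balls for these norms, such that
$|\partial_\eta^l\psi_j(\lambda)|\leq C_l\|\eta\|_\lambda^l$. Let $\chi$ be a
classical symbol of order $0$, supported in $\mathcal C\cup\{|\lambda|\leq1\}$ and
equal to $1$ on a smaller cone about $\omega$. Consider
\[
\int e^{i\lambda\cdot t}\lambda^\beta(\chi\psi_j)(s\lambda)\,
\partial_z^\alpha h_s(z;A_\lambda)\,d\lambda,\qquad (z,t)\in\mathcal U,
\]
and note that $h_s(z;A)=s^{-n}h_1(z/\sqrt s;sA)$. On the support of the integrand,
$\rho$ and $\|t/s\|^*_{s\lambda}$ vary by bounded factors. Let $\rho$ be large
there. If $\|t/s\|^*_{s\lambda}\geq\rho^\eps$ at some point of the support,
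integrate by parts in a direction $\eta$ that realizes this dual norm. By
\eqref{deriv}, each integration gains a factor $\rho^{-\eps}$. Otherwise, the first
two terms of $\Phi$ add up to at least $\rho^\eps$ on the whole support, and
\eqref{size} applies.

In all cases, the integral is bounded for every $l$ by $C_l\int\rho^{-l}d\lambda$
taken over the support. Summing in $j$ and integrating in $s$, we see that the
kernel of $\int_0^1\chi(s\lambda)h_s\,ds$ is smooth near $x_0$. The rest of
$\int_0^1h_s\,ds$ vanishes in a cone about $\omega$. The same argument with $s=1$
applies to an admissible function.
\end{proof}

\subsection{Proof of Theorem \ref{main}, Part (1).}
The equation for $E$ is \eqref{solves}, and $\Box_bS_0=0$. Lemmas~\ref{char}
and~\ref{admissible} and Proposition~\ref{upper} give $\WF(E)\subset\Xi_q$. The
opposite inclusion is a case of part (2), which is proved in the next section.

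After a Fourier transform in $t$, the operator $E$ has the integral kernel
$E(z-y;A_\lambda)e^{-2i\Imm\la A_\lambda y,z\ra}$. By \eqref{L1}, Schur's test and
Plancherel's theorem, it maps $L^2_{\rm comp}$ to $L^2_{\rm loc}$. It commutes with
the right invariant vector fields, which span every tangent space. This gives the
Sobolev bounds for integers $s$, and the others follow by interpolation. \qed

\section{Propagation of Regularity}\label{lower}

Fix $\omega\in\Sigma_q$ with $K=K_\omega\neq0$, and write
$z=z'+z''\in K^\perp\oplus K$. The subgroup $G_K=K\times\R^m$ is the group of the
quadric defined by $\phi|_K$. Let $L_0$ be its Kohn Laplacian in degree
$q'=q-n_-(\omega)$; note that $0\leq q'\leq\dim K$. Let $e_-$ be a unit vector in
the top exterior power of the negative space of $A_\omega$. Below, $k$ runs through
the integers $k\geq2$.

\subsection{Reduction to the Null Space.}
Fix $\chi_0\in C_c^\infty(K^\perp)$ equal to $1$ near $0$.

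\begin{lemma}\label{reduce}
For each $J\geq1$, there are operators on $C_c^\infty(G_K,\Lambda^{q'}K)$ of the
form
\begin{gather*}
W_kf=\chi_0(z')\,e^{ik\omega\cdot t-k\la|A_\omega|z',z'\ra}
\Big(e_-\wedge f+\sum_{j=1}^{2J+1}k^{-j/2}
p_j(\sqrt k\,z',z'',\partial_{z''},\partial_t)f\Big),\\
L_k=L_0+k^{-1}D_k,
\end{gather*}
such that $\|\Box_bW_kf-W_kL_kf\|_{C^l}=O(k^{l-J})$ for all $f$ and $l$. The $p_j$
are matrix polynomials in the real coordinates. The operator $D_k$ is a matrix
polynomial in $1/k$, $z''$, $\partial_{z''}$ and $\partial_t$, of degree at most
one in $\partial_{z''}$. Moreover, $L_k$ is formally self-adjoint and annihilates
constants.
\end{lemma}

\begin{proof}
In the coordinates of Section~\ref{special}, define
\[
W^\lambda f(z)=e^{-\la|A'(\lambda)|y',y'\ra}\,U\big(e_-\wedge f(y'')\big)
\]
for a form $f$ on $K$. The Gaussian times $e_-$ is annihilated by
$\Box_{A'(\lambda)}$, so
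\begin{equation}\label{inter}
\Box_{A_\lambda}W^\lambda=W^\lambda\Box_{B(\lambda)}.
\end{equation}
Put $\eps=k^{-1/2}$, $\lambda=k\omega+\eta$ and $z'=\eps\xi$. By homogeneity, the
quantities
\[
U(\lambda),\qquad \eps^2|A'(\lambda)|,\qquad B(\lambda)=B_\eta+O(\eps^2),
\qquad y'/\eps,\qquad y''
\]
are smooth at $\eps=0$, and the first three are functions of $\eps^2$. Their Taylor
coefficients are polynomials in $\xi$, $z''$ and $\eta$. In the variables
$(\xi,z'')$, the operator $\eps^2\Box_{A_\lambda}$ is a polynomial in $\eps$ and
$\eta$, because $A_\omega z''=0$.

Truncate the Taylor series of $W^\lambda$ and $\Box_{B(\lambda)}$ after the term
$\eps^{2J+1}$. Then \eqref{inter} holds up to $\eps^{2J}e^{-\la|A_\omega|\xi,\xi\ra}$
times a differential operator in $z''$ whose coefficients are polynomials in
$\eps,\xi,z'',\eta$. Replace $\eta$ by $-i\partial_t$ and multiply by
$e^{ik\omega\cdot t}$. The cutoff $\chi_0$ adds an exponentially small error. The
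last assertions hold because $\Box_{B(\lambda)}$ is symmetric for real $\eta$ and
$B(k\omega)=0$.
\end{proof}

For distributions, $v_k=O(k^\alpha)$ in $\Omega$ will mean that $k^{-\alpha}v_k$ is
bounded in $\mathcal D'(\Omega)$. By the uniform boundedness principle, it is then
bounded in some Sobolev space near each compact subset. For a $(0,q)$-current $u$
on $G$, put $u_k=W_k^*u$. On each bounded open subset of $G_K$,
Lemma~\ref{reduce} gives
\begin{equation}\label{uk}
u_k=O(k^\ell),\qquad (\Box_bu)_k=O(k^\ell),\qquad
L_ku_k=(\Box_bu)_k+O(k^{\ell-J}).
\end{equation}
Here $\ell$ is determined by the local order of $u$ and is independent of $J$.

\subsection{A Three Ball Estimate.}
We let $L_k$ act on $K\times\C^m$, with coordinates $(z'',w)$, by reading
$\partial_t$ as $\partial_{\Rre w}$. Let $\B_r$ be the open ball of radius $r$
about $0$ in this space.

\begin{lemma}\label{three}
There is $\vartheta\in(0,1)$, depending only on $L_0$, with the following property.
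Let $L_k=L_0+k^{-1}D_k$, with $D_k$ any polynomial operator of the type in
Lemma~\ref{reduce}, and let $v_k\in\mathcal D'(\B_4)$ be holomorphic in $w$.
Suppose that $\beta<\alpha$ and
\[
v_k=O(k^\alpha)\text{ in }\B_4,\qquad L_kv_k=O(k^\beta)\text{ in }\B_4,\qquad
v_k=O(k^\beta)\text{ in }\B_1.
\]
Then $v_k=O(k^{\vartheta\beta+(1-\vartheta)\alpha+1})$ in $\B_2$.
\end{lemma}

\begin{proof}
The operator $P=L_0-\Delta_w$ has a real, scalar, elliptic principal part, and
$Pv_k=L_0v_k$. Let $\varphi=\varphi(r)=e^{-br^2}$, where $r=|(z'',w)|$, and let
$\|f\|_{s,\sigma}=\|(\sigma^2-\Delta)^{s/2}f\|_{L^2}$. If $b$ is fixed large
enough, Carleman's estimate \cite[Chapter VIII]{Ho63} states that
\[
\sigma^{1/2}\|e^{\sigma\varphi}f\|_{s+1,\sigma}\leq
C\|e^{\sigma\varphi}Pf\|_{s,\sigma}
\]
for $s=0$, large $\sigma$, and smooth $f$ supported in $1/4\leq r\leq4$. It follows
for every real $s$ and every $f\in H^{s+2}$ supported in $1/3\leq r\leq7/2$. To see
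this, apply the case $s=0$ with $e^{\sigma\varphi}f$ replaced by a cutoff of
$(\sigma^2-\Delta)^{s/2}e^{\sigma\varphi}f$. The commutators are
$O(\|e^{\sigma\varphi}f\|_{s+1,\sigma})$ and are absorbed by the factor
$\sigma^{1/2}$. Hence, in the ordinary Sobolev norms,
\begin{equation}\label{carleman}
\|e^{\sigma\varphi}f\|_{s+1}\leq\sigma^C\|e^{\sigma\varphi}Pf\|_s .
\end{equation}

Let $\chi$ be supported in $1/3\leq r\leq7/2$ and equal to $1$ near
$1/2\leq r\leq3$. Put
\[
c=\frac{\alpha-\beta}{1-\varphi(3)},\qquad \sigma=c\log k,\qquad
\nu=\beta+c=\alpha+c\varphi(3),\qquad g_k=e^{\sigma\varphi}\chi v_k.
\]
Choose $s$ so negative that the hypotheses hold in $H^{s+2}$, near the compact sets
involved, for all of the finitely many derivatives that occur below. A term in
which $\chi$ is differentiated is supported where $r<1/2$ or $r>3$. So it is
$O(\sigma^Ck^\nu)$, and so is $e^{\sigma\varphi}\chi L_kv_k$. Since $D_k$ has order
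at most one in $z''$, \eqref{carleman} yields
\[
\|g_k\|_{s+1}\leq\sigma^C\Big(k^\nu+k^{-1}\sum_{j\leq C}\|\nabla_w^jg_k\|_{s+1}\Big).
\]
By holomorphy, $\bar\partial_wg_k=\sigma(\bar\partial_w\varphi)g_k$, up to a term
in which $\chi$ is differentiated. By Plancherel's theorem,
$\|\nabla_wg\|_{s+1}\leq C\|\bar\partial_wg\|_{s+1}$ for compactly supported $g$.
Induction on $j$ gives
$\|\nabla_w^jg_k\|_{s+1}\leq\sigma^C(\|g_k\|_{s+1}+k^\nu)$. As $\sigma^C/k\to0$, we
conclude that $\|g_k\|_{s+1}\leq\sigma^Ck^\nu$ for large $k$. Thus
$v_k=O(k^{\nu-c\varphi(2)+1})$ where $1/2<r<2$. This proves the lemma with
$\vartheta=(\varphi(2)-\varphi(3))/(1-\varphi(3))$.
\end{proof}

\subsection{Propagation along $H_\omega$.}
For $a>0$, let $\Gamma_a$ be convolution in $t$ with
$(\tau/2\pi)^{m/2}e^{-\tau\,t\cdot t/2}$, where $\tau=a\log k$. It commutes with
$L_k$ and is a contraction on every Sobolev space. Suppose that $k^{-\alpha}v_k$ is
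bounded in a Sobolev space on $G_K$. Then $\Gamma_av_k$ extends holomorphically
from $t$ to $w\in\C^m$. Suppose also that $\varrho\geq0$ and that the $v_k$ vanish
where $z''\in\Omega_1$ and $\operatorname{dist}(t,\Omega_2)<\varrho$, for open sets
$\Omega_1,\Omega_2$. The size of the Gaussian gives
\begin{equation}\label{gauss}
\Gamma_av_k=O\big(k^{\alpha+1+a(b^2-\varrho^2)/2}\big)\quad\text{where }
z''\in\Omega_1,\ \Rre w\in\Omega_2,\ |\Imm w|<b.
\end{equation}
The extra factor $k$ absorbs powers of $\log k$. By the mean value property, bounds
of this kind for distributions holomorphic in $w$ pass to their restrictions to
real $w$.

\begin{definition}
A current $u$ on $G$ is \emph{regular} at $x\in G_K$ if there are a neighborhood
$\Omega$ of $x$ in $G_K$ and $\psi\in C_c^\infty(G_K)$, equal to $1$ near
$\overline\Omega$, with the following property. For every $p$, we have
$\Gamma_a(\psi u_k)=O(k^{-p})$ in $\Omega$ whenever $a\geq a_0(p)$ and
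$J\geq J_0(p,a)$.
\end{definition}

By \eqref{uk} and \eqref{gauss}, the choice of $\psi$ does not matter. So a single
$\Omega$ and $\psi$ serve for any compact set of regular points.

If $(x;0,\omega)\notin\WF(u)$, then $u$ is regular at $x$. Indeed, let $f$ be
supported near $x$. Up to an exponentially small error, $W_kf$ is supported near
$x$ in $G$, and its Fourier transform is
$O\big((1+k^{-1/2}|(\zeta,\lambda-k\omega)|)^{-l}\big)$ for all $l$. Hence
$u_k=O(k^{-p})$ in a fixed neighborhood of $x$, for all $p$ and $J$.

Write $Z(r,b)=\{(z'',t)\in G_K;\ |z''|\leq r,\ |t|\leq b\}$.

\begin{lemma}\label{step}
There is $T>0$ such that the following holds for all $g\in G_K$ and $r>0$. If $u$
is regular on $gZ(r,Tr^2)$ and $\Box_bu$ is regular on $gZ(4r,Tr^2)$, then $u$ is
regular at $g\cdot(z'',0)$ for $|z''|<2r$.
\end{lemma}

\begin{proof}
In the coordinates $(z'',t)\mapsto g\cdot(rz'',r^2t)$ on $G_K$, the operator
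$\Gamma_a$ becomes $\Gamma_{ar^4}$, and $r^2L_k$ has the form required in
Lemma~\ref{three} with the same $L_0$. So we may take $g=0$ and $r=1$. Choose $T>8$
so that $\varkappa=((T-4)^2-16)/2$ satisfies $\vartheta\varkappa\geq9$. Let
$\psi=1$ near $Z(4,T)$, and let $\ell$ be as in \eqref{uk} near $\supp\psi$. Fix
$a>0$ and put
\[
v_k=\Gamma_a(\psi u_k),\qquad \alpha=\ell+1+8a,\qquad \beta=\ell+1-\varkappa a.
\]
By \eqref{gauss}, $v_k=O(k^\alpha)$ in $\B_4$.

Write $\Gamma_a=\Gamma_{a'}\Gamma_{a''}$, where $1/a=1/a'+1/a''$, $a''$ is large,
and $a\leq a'\leq2a$. Split $\Gamma_{a''}(\psi u_k)$ into a part supported in a
small neighborhood of $Z(1,T)$ and a part that vanishes near $Z(1,T)$. By
regularity, the first part is $O(k^{\beta-1-16a})$ if $a''$ and then $J$ are large.
The second part is $O(k^\ell)$ in a Sobolev space. Applying \eqref{gauss} to each,
with $b=4$ and with $\varrho=0$ and $\varrho=T-4$ respectively, gives
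$v_k=O(k^\beta)$ in $\B_1$.

The same argument gives $\Gamma_a(\psi(\Box_bu)_k)=O(k^\beta)$ in $\B_4$. By
\eqref{uk},
\[
L_kv_k=\Gamma_a(\psi(\Box_bu)_k)+\Gamma_a([L_k,\psi]u_k)
+\Gamma_a\big(\psi\,O(k^{\ell-J})\big).
\]
For large $J$, the last two terms are also $O(k^\beta)$ in $\B_4$, by
\eqref{gauss}. Lemma~\ref{three} now gives $v_k=O(k^{\ell+2-a})$ in $\B_2$. Since
$a$ is arbitrary and $\ell$ does not depend on $a$ or $J$, the lemma follows.
\end{proof}

\begin{prop}\label{propagate}
Suppose that $\Box_bu$ is regular on an open set $\Omega\subset G_K$ and that $u$
is regular at $g\in\Omega$. Then $u$ is regular on the connected component of $g$
in $\Omega\cap gH_\omega$.
\end{prop}

\begin{proof}
Since $K$ generates $H_\omega$, Chow's theorem shows that any two points of the
component are joined within it by finitely many segments of the form
$g'\cdot(sv,0)$, $0\leq s\leq1$, with $v\in K$. It suffices to treat one such
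segment that starts at $g$.

For a large integer $l$, put $r=2|v|/l$ and $g_j=g\cdot(jv/l,0)$, $0\leq j\leq l$.
The set of regular points is open. So there is $b_0>0$, independent of $l$, such
that $u$ is regular on $g_0Z(r,b_0)$ and all the sets $g_jZ(4r,b_0)$ lie in
$\Omega$. Suppose that $u$ is regular on $g_jZ(r,b_j)$ with $b_j\leq b_0$.
Lemma~\ref{step}, applied at the points $g_j\cdot(0,t)$, shows that $u$ is regular
on $g_jZ(3r/2,b_j-Tr^2)$. By the group law, this set contains
$g_{j+1}Z(r,b_j-Cr^2)$, where $C$ depends only on $T$ and $\phi$. The total loss in
$l$ steps is $Clr^2$, which is less than $b_0$ if $l$ is large. So $u$ is regular
at $g_l$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, Part (2).}
Since $\Box_bR$ is smooth, $\WF(R)$ lies in the characteristic set of $\Box_b$. So
$\WF(F)$ contains the noncharacteristic covectors at the origin, and these are
dense in $T_0^*G\setminus0$. As $\WF(F)$ is closed, it remains to prove that
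$(x_0;0,\omega)\in\WF(F)$ for $\omega\in\Sigma_q$ and $0\neq x_0\in H_\omega$.

Suppose not. Then $(x_0;0,\omega)\notin\WF(R)$ as well. Choose a unit vector
$e''\in\Lambda^{q'}K$, and put $e=e_-\wedge e''$, $u=Fe$ and $v=Re$. Then
$\Box_bu=\delta e-v$ and $\Box_bv$ is smooth. For some $b>0$, both $u$ and $v$ are
regular at the points $x_0\cdot(0,t)\neq0$ with $|t|<b$. Let $\Omega$ be the union
of the cosets of $H_\omega$ through these points. It is an open neighborhood of $0$
in $G_K$. By Proposition~\ref{propagate}, $v$ is regular on $\Omega$, and so
$\Box_bu$ is regular on $\Omega\setminus\{0\}$. The cosets are affine spaces of
dimension at least two, so removing $0$ does not disconnect them. A second
application of the proposition shows that $u$ is regular on
$\Omega\setminus\{0\}$.

Choose $f\in C_c^\infty(\Omega,\Lambda^{q'}K)$ equal to $e''$ near $0$, and a
cutoff $\psi$ equal to $1$ near $\supp f$. By \eqref{uk} and the symmetry of $L_k$,
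\begin{multline*}
\big\la e,W_k(\psi\Gamma_af)(0)\big\ra
=\la\Gamma_a(\psi v_k),f\ra+\la\Gamma_a(\psi u_k),L_kf\ra\\
-\la\Gamma_a([L_k,\psi]u_k),f\ra+O(k^{\ell-J}).
\end{multline*}
Since $L_k$ annihilates constants, the forms $L_kf$ are bounded in
$C_c^\infty(\Omega\setminus\{0\})$. Fix $a$ and then $J$ large, and let
$k\to\infty$. The first two terms on the right tend to $0$ by regularity, and the
third does by \eqref{gauss}. On the other hand, $\psi\Gamma_af\to f$ in
$C_c^\infty$, so the left side tends to $\la e,e_-\wedge f(0)\ra=1$. This
contradiction completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Corollary \ref{notL1}.}
The hypothesis provides $\omega\in\Sigma_q$ with $K_\omega\neq0$. Let $F$ be a
locally integrable fundamental solution. Take $J=1$, $e$ as above, and any test
form $f$ with $f(0)=e''$. Then $\la Fe,\Box_bW_kf\ra=\la e,W_kf(0)\ra\to1$. By
Lemma~\ref{reduce},
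\[
\Box_bW_kf=\chi_0(z')e^{ik\omega\cdot t-k\la|A_\omega|z',z'\ra}\,e_-\wedge L_0f
+O(k^{-1/2})
\]
uniformly, with supports in a fixed compact set. The Riemann--Lebesgue lemma in $t$
and dominated convergence in $z$ show that the same pairing tends to $0$, a
contradiction. \qed

\section{The Singularities of $N$}\label{green}

We have $N(z;A)=\int_0^1h_s\,ds+N_1(z;A)$, where
\[
N_1=-h_\infty+\int_1^\infty(h_s-h_\infty)\,ds.
\]
If $B$ is an invertible Hermitian matrix on $\C^d$ and $\mu=\|B^{-1}\|^{-1}$, then
\eqref{mehler} gives, for $s\geq1$,
\begin{equation}\label{tail}
\|\partial_z^\alpha(h_s-h_\infty)(z;B)\|\leq
C(1+\|B\|)^{d+|\alpha|/2}\,(\mu+1/s)e^{-2s\mu}.
\end{equation}
The integral of $(\mu+1/s)e^{-2s\mu}$ over $s\geq1$ is $O(1+\log^+\|B^{-1}\|)$. If
instead $\dim\Ker B\geq2$, then \eqref{tail} holds with this factor replaced by
$s^{-2}$.

\subsection{Proof of Theorem \ref{generic}.}
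Fix $\omega\neq0$. We show that $N_1$ defines a distribution when $\lambda$ is
restricted to a small cone about $\omega$, and that it is smooth at $(x_0,\omega)$
if $x_0=(z_0,t_0)\neq0$ and $(x_0;0,\omega)\notin\Xi_q$. Since
$\Box_bN=\delta I-S$, the theorem then follows from Lemma~\ref{char},
Proposition~\ref{upper} and Theorem~\ref{main}(2).

If $\omega\notin\Sigma_q$, then $\gamma(A_\lambda)\geq c|\lambda|$ in the cone. By
\eqref{decay}, every $z$-derivative of $N_1$ is
$O((1+|\log|\lambda||)e^{-c|\lambda|})$ there, which suffices.

Let $\omega\in\Sigma_q$, and use the coordinates of Section~\ref{special}. In case
(i), $B(\lambda)$ is a submersion, so the polynomial $\det A_\lambda$ does not
vanish identically; put $\Theta=1+\log^+\|A_\lambda^{-1}\|$. In case (ii),
$B(\lambda)\equiv0$; put $\Theta=1$. In both cases $\Theta$ is integrable against a
negative power of $1+|\lambda|$. By \eqref{tail}, $N_1$ defines a distribution, and
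the region $|\lambda|\leq1$ contributes a smooth function.

Now let $|\lambda|\geq1$. Write $h'_s=h_s(y';A')$ and $h''_s=h_s(y'';B)$. Then
$N_1=U\,b(y;A',B)\,U^*$, where
\[
b=-h'_\infty\otimes h''_\infty+\int_1^\infty(h'_s-h'_\infty)\otimes h''_s\,ds
+h'_\infty\otimes\int_1^\infty(h''_s-h''_\infty)\,ds.
\]
The eigenvalues of $|A'|$ are comparable to $|\lambda|$. So \eqref{mehler} and
\eqref{tail} give
\begin{equation}\label{best}
\|\partial_y^\alpha\partial_{A'}^\beta b\|\leq
C|\lambda|^{n+|\alpha|/2-|\beta|}e^{-c|\lambda||y'|^2}\Theta.
\end{equation}
If $z_0\notin K_\omega$, then $|y'|$ is bounded below for $z$ near $z_0$ and
$\lambda$ in a small cone, and we are done.

If $z_0\in K_\omega$, then, since $x_0\notin H_\omega$, there is $\eta$ with
$B_\eta=0$ and $\eta\cdot t_0\neq0$. Let $Y(\lambda)$ be the orthogonal projection
of $\eta$ onto $\Ker dB(\lambda)$. As $dB$ has constant rank, $Y$ is a smooth
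vector field, homogeneous of degree $0$. It satisfies $YB=0$, and $Y\cdot t\neq0$
near $(\omega,t_0)$. We have $Y^lU=O(|\lambda|^{-l})$ and
$Y^lA'=O(|\lambda|^{1-l})$. So \eqref{best} gives, for bounded $z$,
\[
Y^l\partial_z^\alpha N_1=O\big(|\lambda|^{n+|\alpha|/2-l/2}\,\Theta\big).
\]
We may integrate by parts along $Y$, because $N_1$ is smooth on almost every level
set of $B$. Doing so repeatedly, after inserting a conic cutoff, shows that $N_1$
is smooth at $(x_0,\omega)$. \qed

\subsection{Proof of Theorem \ref{M3}.}
Here $\det A_\lambda=\mu_+\mu_-=-\lambda_2^2$, so $N$ is a distribution by
\eqref{tail}. The set $\Sigma_0$ is the ray through $\omega=(1,0)$, $S=0$, and
$H_\omega=\{z_1=0,\ t=0\}$.

We first compute $E-N$. Let $|\lambda|\geq4^3$, so that at least one eigenvalue has
modulus at least $4^3$. If the space $V$ in \eqref{Ej} is not the $\mu_-$
eigenspace, then $A'$ has a negative eigenvalue. So $h_\infty(\cdot\,;A')=0$ on
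functions, and $E_j=N$. If $V$ is the $\mu_-$ eigenspace, then
\[
E_j-N=\frac{2\mu_+}\pi e^{-\mu_+|z'|^2}
\Big(\Psi(z'';\mu_-)-\int_1^\infty h_s(z'';\mu_-)\,ds\Big).
\]
The expression in parentheses is a smooth radial function on $\C$ that is
annihilated by $-\frac14\Delta+\mu_-^2|z''|^2-\mu_-$. It is therefore a multiple of
$e^{-\mu_-|z''|^2}$. Its value at $0$ is
\[
-\frac1\pi\int_1^\infty\frac{2|\mu_-|}{e^{2s|\mu_-|}-1}\,ds
=\frac1\pi\log(1-e^{2\mu_-}).
\]
The sum of the $\theta_j$ of this second kind is a function $\chi(\mu_-)$, with
$\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. So, for $|\lambda|\geq4^3$,
\[
(E-N)(z;A_\lambda)=\frac2{\pi^2}\,a(\lambda)\,e^{-\la A_\lambda z,z\ra},\qquad
a(\lambda)=\chi(\mu_-)\,\mu_+\log(1-e^{2\mu_-}).
\]
Bounded $\lambda$ contribute a smooth function, so $E-N-D$ is smooth.

Next we locate the singularities of $D$. Let $w=t+i\phi(z,z)$. On the support of
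$a$ we have $|e^{i\lambda\cdot w}|\leq e^{C|z|^2}$ and
$|\lambda|\leq\lambda_1+C$. Since $\partial_{\lambda_1}\mu_\pm=\pm\mu_\pm/|\lambda|$,
\[
\partial_{\lambda_1}^la=O\big(|\lambda|^{1-l}(1+|\log|\mu_-||)\big)
\quad\text{for large }|\lambda|.
\]
Integration by parts in $\lambda_1$ shows that $D$ is smooth where
$w_1=t_1+2i|z_1|^2\neq0$. On $z_1=0$ we have $w=t$, and $D$ restricts to a nonzero
multiple of the inverse Fourier transform $\check a(t)$. At $\lambda=k\omega+\eta$
we have $\mu_+=2k+O(|\eta|)$ and $\mu_-=-\eta_2^2/\mu_+$. Hence
\begin{equation}\label{loglimit}
k^{-1}a(k\omega+\eta)+2\log k\longrightarrow4\log|\eta_2|\qquad(k\to\infty)
\end{equation}
in $L^1$ against every rapidly decreasing weight. So, away from $t=0$, the
distributions $k^{-1}e^{-ikt_1}\check a$ converge to a nonzero multiple of
$\delta(t_1)/|t_2|$. It follows that $\check a$ is not smooth near any point
$(0,t_2)$ with $t_2\neq0$. Since $E$ is smooth off $\{z_1=0,\ t=0\}$, we conclude
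that $\ssupp N=\{z_1=0,\ t_1=0\}$.

Finally, let $f_k=\sqrt k\,e^{ikt_1}g(t)\psi(\sqrt k\,z_1,z_2)$, where $g$ and
$\psi\geq0$ are nonzero test functions. The $f_k$ have the same $L^2$ norm and are
supported in a fixed compact set. Plancherel's theorem in $t$ and a rescaling of
$z_1$ give
\[
\la Df_k,f_k\ra=c\int|\hat g(\eta)|^2\,k^{-1}a(k\omega+\eta)\,I_k(\eta)\,d\eta,
\qquad c\neq0.
\]
Here $I_k(\eta)$ is uniformly bounded where $a(k\omega+\eta)\neq0$, and for each
$\eta$ it tends to
\[
\iint e^{-2|z_1-y_1|^2-4i\Imm(y_1\bar z_1)}\psi(y)\psi(z)\,dy\,dz.
\]
This number is nonzero if $\psi$ is supported close to $0$. By \eqref{loglimit},
$|\la Df_k,f_k\ra|$ then grows like $\log k$. Since $E$ maps $L^2_{\rm comp}$
continuously to $L^2_{\rm loc}$, the operator $N$ does not. \qed

\end{document}
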